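\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cH}{\mathcal H}
\newcommand{\cA}{\mathcal A}
\newcommand{\fm}{\mathfrak m}
\newcommand{\sN}{\mathsf N}
\newcommand{\eps}{\varepsilon}
\newcommand{\ud}{\,\mathrm d}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\step}[1]{\medskip\noindent\textit{Step #1.}}

\title{Stratonovich Waves Driven by Space-Time Gaussian Noise:\\
Upper Tails and Moments of Every Order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
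\maketitle

\begin{abstract}
Motivated by the moment conjectures of Xia Chen and Le Chen, we determine the
upper tail of the Stratonovich hyperbolic Anderson model. The noise has temporal
covariance $|s-t|^{-a}$, $0<a<1$, and a spatial spectral measure homogeneous of
degree $\alpha<2-a$. The dimension $d$ is arbitrary and the spatial covariance
may change sign. We prove that
\[
\log\PP\big(|u(t,x)|\ge e^y\big)\sim
-\frac{(y/\cA)^{4-\alpha}}{2\,t^{4-\alpha-a}}\qquad(y\to\infty),
\]
uniformly in $0<t\le y/(\log y)^d$, where $\cA$ is a variational constant.
It follows that for every real $p>0$,
\[
\lim_{t\to\infty}t^{-\frac{4-\alpha-a}{3-\alpha}}\log\E|u(t,x)|^p
=p^{\frac{4-\alpha}{3-\alpha}}S,\qquad
S=\frac{3-\alpha}2\Big(\frac{2\cA}{4-\alpha}\Big)^{\frac{4-\alpha}{3-\alpha}}.
\]
This limit was known for $p=2$, $d\le3$ and nonnegative covariance. For $d\le3$
and nonnegative covariance we obtain the same limit for all signed integer
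moments, including the mean. This proves Le Chen's conjecture on even moments.
It also decides Xia Chen's conjecture: the predicted dependence on $p$ is
correct, and the predicted constant is too large.
\end{abstract}

\section{Introduction}

A random potential can amplify a wave. How unlikely is an amplification by the
factor $e^y$ before time $t$? The second moment, whose growth was recently found
by L.~Chen~\cite{LC}, is governed by a single level $y$. Here we answer the
question for all levels that exceed $t$ by a logarithmic factor, and deduce the
growth of every moment.

\subsection{Model and standing assumptions}

We consider
\begin{equation}\label{E:model}
\partial_t^2u=\Delta u+Wu\quad\text{on }\R_+\times\R^d,\qquad
u(0,\cdot)=1,\quad\partial_tu(0,\cdot)=0.
\end{equation}
The noise $W$ is a real, centered, stationary Gaussian distribution on
$\R^{1+d}$ with covariance $|s-t|^{-a}\Gamma(x-y)$, where
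$\Gamma=\int e^{i\xi\cdot x}\mu(\mathrm d\xi)$. Its spectral measure is
$\fm(\mathrm d\tau,\mathrm d\xi)=c_a|\tau|^{a-1}\ud\tau\,\mu(\mathrm d\xi)$.

\begin{hypothesis}[Homogeneous spectrum]\label{H:gen}
We have $d\ge1$, $0<a<1$ and $0<\alpha<2-a$. The measure $\mu$ is nonzero,
positive, even and Radon, and $\mu(cA)=c^\alpha\mu(A)$ for all $c>0$ and all
Borel sets $A$.
\end{hypothesis}

\begin{hypothesis}[Nonnegative covariance]\label{H:pos}
In addition, $d\le3$ and $\Gamma$ is a nonnegative measure.
\end{hypothesis}

Hypothesis~\ref{H:gen} is assumed throughout. Hypothesis~\ref{H:pos} is the
setting of \cite{LC,XC}; we use it only for signed moments and for comparisons
with those works. Put
\[
\beta=4-\alpha-a>2,\qquad\kappa=\frac{\beta}{3-\alpha}>1,\qquad
m=\frac{4-\alpha}{3-\alpha}.
\]

A \emph{regularization} is a sequence of real centered Gaussian fields $W_n$,
continuous together with all spatial derivatives, with two properties. Each pair
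$(W,W_n)$ is jointly Gaussian and stationary. The difference $W-W_n$ has spectral
measure $q_n\fm$, where the $q_n$ are uniformly bounded and tend to zero locally
uniformly. The Stratonovich solution $u$ is the limit of the classical solutions
with potentials $W_n$. Proposition~\ref{P:construction} shows that this limit
exists in every $L^p(\Omega)$ and does not depend on the regularization.

Mollifications are regularizations. So is the scheme of \cite{LC,XC}, for which
$q\le C|\delta\tau|^{1-a}+(1-e^{-\epsilon|\xi|^2/2})^2$ at widths
$(\epsilon,\delta)$. Under Hypothesis~\ref{H:pos}, our $u$ is therefore the
solution studied there; see \cite[proof of Theorem~3.3.8]{LC}.

\subsection{What is known}

Chen and Hu~\cite{CH} found the growth of all integer moments for
time-independent noise. For time-dependent noise, solutions were constructed in
\cite{CDST} for $d\le2$ in a smaller range, and by X.~Chen~\cite{XC} under
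Hypothesis~\ref{H:pos}. He conjectured \cite[(1.19)]{XC} that
\begin{equation}\label{E:conj}
\lim_{t\to\infty}t^{-\kappa}\log\E u^p(t,x)=p^mL^*,\qquad p=1,2,\dots,
\end{equation}
where
\[
L^*=(3-\alpha)\Bigg(\frac{2(4-\alpha-2a)^{(4-\alpha-2a)/2}}{\beta^\beta}
\Big(\frac{\mathcal M}{4-\alpha}\Big)^{\frac{4-\alpha}2}\Bigg)^{\frac1{3-\alpha}}
\]
and, with the supremum over families $g_s\in H^1(\R^d)$ of unit $L^2$ norm,
\[
\mathcal M=\sup_g\Bigg\{\bigg(\int_{[0,1]^2}\int_{\R^{2d}}
\frac{\Gamma(x-y)}{|s-r|^a}\,g_s^2(x)g_r^2(y)\ud x\ud y\ud s\ud r\bigg)^{1/2}
-\int_0^1\|\nabla g_s\|_2^2\ud s\Bigg\}.
\]
The first arXiv version of \cite{XC} states the case $p=1$ as a theorem. The
author's revised version, quoted in \cite[Theorem~1.4.1]{LC}, claims only
two-sided bounds and keeps the limit as a prediction.

The closest result to ours is \cite[Theorem~1.5.2]{LC}. Under
Hypothesis~\ref{H:pos}, it shows that $t^{-\kappa}\log\E u^2(t,x)$ converges to a
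variational constant $C_2$. Conjecture~1.9.1 there predicts the limit
$(p/2)^mC_2$ for even $p\ge4$. Section~1.9 of that work also leaves open real
orders, large $p$, upper tails, rough spatial noise and the growth of the mean.

For the Skorohod interpretation, which is a different model, Balan, L.~Chen and
J.~Wang~\cite{BCW} treat all $p\ge2$ for Riesz covariance in dimension one.
X.~Wang, Xia and Zheng~\cite{WXZ} treat time-independent rough noise in dimension
one. The upper bound in \cite{BCW} reduces to $p=2$ by L\^e's moment
comparison~\cite{Le}, which does not give the Stratonovich constant.

\subsection{Main results}

Let $\cH_\mu$ consist of the real distributions
$V=\int e^{i\xi\cdot x}\phi\ud\mu$ on $\R^d$, with norm
$\|V\|_\mu=\|\phi\|_{L^2(\mu)}$. Define $\cH$ on $\R^{1+d}$ in the same way from
$\fm$, and write $\|h\|$ for its norm. This is the Cameron--Martin space of $W$.
Its elements, called \emph{controls}, are locally square-integrable functions
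$s\mapsto h_s\in\cH_\mu$. Set
\[
\lambda(V)=\sup_{f\in C_c^\infty,\ \|f\|_2=1}
\big\{\jb{V,f^2}-\|\nabla f\|_2^2\big\},\qquad
R(h)=\int_0^1\sqrt{\lambda(h_s)}\ud s,
\]
where $f$ is real, and
\[
\cA=\sup_{\|h\|\le1}R(h)\in(0,\infty),\qquad
S=\frac{3-\alpha}2\Big(\frac{2\cA}{4-\alpha}\Big)^m.
\]

\begin{theorem}[Upper tail]\label{T:tail}
Under Hypothesis~\ref{H:gen}, for every $x$,
\[
\log\PP\big(|u(t,x)|\ge e^y\big)
=-\frac{1+o(1)}{2t^\beta}\Big(\frac y\cA\Big)^{4-\alpha}
\qquad\text{as }y\to\infty,
\]
uniformly in $0<t\le y/(\log y)^d$. The same holds with $u$ in place of $|u|$.
\end{theorem}

\begin{theorem}[All real moments]\label{T:moments}
Under Hypothesis~\ref{H:gen}, for all $p_0,t_0>0$ and every $x$,
\[
\log\E|u(t,x)|^p=(1+o(1))\,S\,p^mt^\kappa
\qquad\text{as }p+t\to\infty\text{ with }p\ge p_0,\ t\ge t_0.
\]
\end{theorem}

\begin{theorem}[Signed moments]\label{T:signed}
Under Hypothesis~\ref{H:pos}, for every integer $p\ge1$ and every $x$,
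\[
\lim_{t\to\infty}t^{-\kappa}\log\E u^p(t,x)=p^mS.
\]
\end{theorem}

\begin{corollary}[The conjectured constant]\label{C:conj}
Under Hypothesis~\ref{H:pos}, $S<L^*$. Hence \eqref{E:conj} is false for every
$p$, and becomes true for every $p$ when $L^*$ is replaced by $S$.
\end{corollary}

Taking $p=2$ identifies $C_2=2^mS$, so Theorem~\ref{T:moments} contains
\cite[Conjecture~1.9.1]{LC}. Taking $y=zt^\kappa$ in Theorem~\ref{T:tail} gives
the rate $\frac12(z/\cA)^{4-\alpha}$ at speed $t^\kappa$ for every $z>0$. For
$d=1$ and $\alpha>1$, both theorems cover the spatially rough region proposed in
\cite[Section~1.9.6]{LC}. Corollary~\ref{C:conj} contradicts the first-version
statement of \cite[Theorem~1.2]{XC}, but not the upper bound that replaced it.
For $p=2$ the strict inequality is implicit in \cite[Corollary~11.3.5]{LC}.

\subsection{Why the exponent is $4-\alpha$}

This paragraph is only a heuristic. Rescale time and space so that the horizon
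becomes $T\approx y$. The noise becomes $\eps W$, with $\eps^2=(t/T)^\beta$
small. A slowly varying potential $h_{s/T}$ amplifies the wave by about
$e^{TR(h)}$, and making $\eps W$ resemble it costs $T^a\|h\|^2/(2\eps^2)$. We
need $R(h)=1$, and the cheapest such control has $\|h\|^2=\cA^{-(4-\alpha)}$.
Since $T^a/\eps^2=T^{4-\alpha}/t^\beta$, this is the exponent in
Theorem~\ref{T:tail}.

\subsection{Strategy of the proof}

We use no theorem of \cite{LC} in the proofs, but we owe it the outline. The
functional $R$, the phase space $H^{1/2}\times H^{-1/2}$, the integrated
potential with its two variances, the combination of time blocks with Gaussian
isoperimetry, and the invariant cone all come from there. Isoperimetry plays a
similar role in \cite{BCW}. Operator-valued drivers for stochastic waves also
appear in \cite{CLO}.

Three further steps are needed. The first concerns point values. The operator
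estimates control a spatial $L^2$ norm, and Sobolev embedding does not reach high
moments. In Section~\ref{S:upper} we use hypercontractivity in the high
frequencies of the noise and complex translations of the low frequencies. The
second concerns the lower bound, which in \cite{LC} compares a masked solution
with the true one through nonnegative Wick sums. In Section~\ref{S:lower} we
build controls with an isolated ground state and follow the true solution with
high probability. The third concerns cancellation in signed moments. In
Section~\ref{S:moments} we find a perfect square inside the Wick expansion.

Constants $C,c$ depend on $d,a,\mu$ and on quantities declared fixed. We write
$B_r$ for the centered ball in $\R^d$ and $\jb\xi=(1+|\xi|^2)^{1/2}$.

\section{The variational constant}\label{S:constant}

Which controls are enough to compute $\cA$? We show that it suffices to use
finitely many static potentials, each with a spectral gap.

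If $\widehat h$ denotes the Fourier transform in time, then
$\|h\|^2=c\int|\tau|^{1-a}\|\widehat h(\tau)\|_\mu^2\ud\tau$. Thus
$\cH=\dot H^{(1-a)/2}(\R;\cH_\mu)$. Split $h$ at temporal frequency $L\ge1$. A
change of variables, Cauchy--Schwarz and Plancherel give, respectively,
\begin{equation}\label{E:time}
\|h_{\cdot/T}\|^2=T^a\|h\|^2,\qquad
\sup_s\|h^{\le L}_s\|_\mu\le CL^{a/2}\|h\|,\qquad
\int_\R\|h^{>L}_s\|_\mu^2\ud s\le CL^{a-1}\|h\|^2.
\end{equation}
In particular, $\int_0^1\|h_s\|_\mu^2\ud s\le C\|h\|^2$. Spatial dilation gives
\begin{equation}\label{E:space}
\|V(\cdot/\ell)\|_\mu=\ell^{\alpha/2}\|V\|_\mu,\qquad
\lambda\big(\ell^{-2}V(\cdot/\ell)\big)=\ell^{-2}\lambda(V).
\end{equation}
A \emph{step control} is a finite sum
$\sum_{j\in\mathbb Z}1_{[(j-1)/N,\,j/N)}(s)V_j(x)$ with bounded $V_j\in\cH_\mu$.

\begin{lemma}[Basic properties]\label{L:basic}
\begin{enumerate}
\item[(i)] For real $f\in H^1$,
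$|\jb{V,f^2}|\le C\|V\|_\mu\|f\|_2^{2-\alpha/2}\|\nabla f\|_2^{\alpha/2}$.
Hence $0\le\lambda(V)\le C\|V\|_\mu^{4/(4-\alpha)}$. The supremum defining
$\lambda$ may be restricted to $f\ge0$.
\item[(ii)] The functionals $\lambda$ and $R$ are lower semicontinuous,
$0<\cA<\infty$, and
\[
\sup_{\|h\|\le r}R(h)=\cA r^{2/(4-\alpha)},\qquad
\sup_{h\in\cH}\Big\{pR(h)-\frac{\|h\|^2}2\Big\}=p^mS\quad(p>0).
\]
\item[(iii)] Step controls are dense in $\cH$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have
$|\widehat{f^2}(\xi)|\le\min(\|f\|_2^2,\,2\|f\|_2\|\nabla f\|_2/|\xi|)$. Square
this and integrate, using $\mu(B_r)=r^\alpha\mu(B_1)$ and $0<\alpha<2$. This
gives the first bound, as in \cite[Lemma~8.2.3]{LC}. The upper bound on $\lambda$
follows by optimizing in $\|\nabla f\|_2$, and $\lambda\ge0$ follows by spreading
out $f$. By polarization the form is continuous on $H^1$, so we may replace $f$
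by a mollification of $|f|$.

As a supremum of continuous functions, $\lambda$ is lower semicontinuous. A
sequence converging in $\cH$ has a subsequence converging in $\cH_\mu$ for almost
every $s\in[0,1]$, so Fatou's lemma treats $R$. Part (i) gives $\cA<\infty$. A
large multiple of a control that pairs positively with some $f^2$ on $[0,1]$ has
$R>0$. The first identity in (ii), and with it $\cA>0$, now follows
from~\eqref{E:space}. The second follows by maximizing
$p\cA r^{2/(4-\alpha)}-r^2/2$.

Products $\psi(s)V(x)$, with $\psi\in C_c^\infty$ and $V$ of bounded spectrum,
span a dense subspace of $\cH$. The Fourier transforms of the step approximations
of $\psi$ converge pointwise and are bounded by $C/\jb\tau$. Since $a>0$,
dominated convergence gives convergence in $\cH$. This proves
Lemma~\ref{L:basic}.
\end{proof}

Write $r_*=\cA^{-(4-\alpha)/2}$, so that $\sup_{\|h\|\le r_*}R(h)=1$. Controls
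need not decay in space, so the next lemma requires an argument.

\begin{lemma}[Controls with a spectral gap]\label{L:gap}
Suppose that the support of $\mu$ spans $\R^d$, and let $r>r_*$. There is a step
control $h$ with $\|h\|<r$ and $R(h)>1$ with the following property. For
$1\le j\le N$, the number $\lambda(V_j)$ is positive and is an isolated simple
eigenvalue of $\Delta+V_j$, with a strictly positive eigenfunction.
\end{lemma}

\begin{proof}
Lemma~\ref{L:basic} supplies a step control with $\|h\|<r$ and $R(h)>1$. It
suffices to find, for each bounded $V\in\cH_\mu$, a bounded $k\in\cH_\mu$ of
arbitrarily small norm such that
\begin{equation}\label{E:gap}
\lambda(V+k)>\max\big\{\lambda(V),\ \sup\sigma_{\rm ess}(\Delta+V+k)\big\}.
\end{equation}
Indeed, an eigenvalue at the top of the spectrum of a Schr\"odinger operator with
bounded potential is simple and has a strictly positive eigenfunction
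\cite[Section~XIII.12]{RS}.

\step1 We find a bump that is lower at infinity than at the origin.
Let $k_0$ be the multiple of $\int e^{i\xi\cdot x-|\xi|^2}\mu(\mathrm d\xi)$ with
$k_0(0)=1$. In polar coordinates, $k_0(x)=\int\Phi(x\cdot\omega)\pi(\mathrm d\omega)$.
Here $\pi$ is the normalized angular part of $\mu$, $|\Phi|\le1$, and $\Phi$
vanishes at infinity by the Riemann--Lebesgue lemma. If $|x_n|\to\infty$ and
$x_n/|x_n|\to e$, then $\limsup k_0(x_n)\le\pi(e^\perp)<1$. By compactness of the
sphere, there is $c_0\in(0,1)$ with $\limsup_{|x|\to\infty}k_0(x)\le c_0$. Choose
$b>0$ such that $k_0\ge(1+c_0)/2$ on $B_b$.

\step2 We place the bump under a localized trial function.
Put $Q(f)=\jb{V,f^2}-\|\nabla f\|_2^2$. Fix $\zeta\in C_c^\infty(B_b)$ with
$\|\zeta\|_2=1$ and set $\zeta_z=\ell^{-d/2}\zeta((\cdot-z)/\ell)$. For unit $f$,
\[
\int Q(\zeta_zf)\ud z=Q(f)-\ell^{-2}\|\nabla\zeta\|_2^2,\qquad
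\int\|\zeta_zf\|_2^2\ud z=1.
\]
Hence some unit function supported in a ball $z+B_{b\ell}$ has
$Q\ge\lambda(V)-C_1\ell^{-2}$, with $C_1$ independent of $\ell$. Take
$k=L\ell^{-2}k_0((\cdot-z)/\ell)$, where $L(1-c_0)/2>C_1$. Then
$\lambda(V+k)>\lambda(V)+c_0L\ell^{-2}$.

The function $(k-c_0L\ell^{-2})_+$ vanishes at infinity. By Weyl's theorem it can
be removed without changing the essential spectrum, so
$\sup\sigma_{\rm ess}(\Delta+V+k)\le\lambda(V)+c_0L\ell^{-2}$. This
is~\eqref{E:gap}. Finally, $\|k\|_\mu=CL\ell^{\alpha/2-2}\to0$ as
$\ell\to\infty$. This proves Lemma~\ref{L:gap}.
\end{proof}

\section{Rough potentials and construction of the solution}\label{S:rough}

In what sense is $\eps W$ a small potential? It is not a function, but its
effect on a wave, integrated over a time interval, is a small operator. This
section makes that precise. Potentials here may be complex.

\subsection{A seminorm for potentials}

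Let $\Lambda=(1-\Delta)^{1/2}$. We record a wave by its \emph{state}
$X=(\Lambda^{1/2}u,\Lambda^{-1/2}\partial_tu)$ in $E=L^2\oplus L^2$. For a bounded
potential $F$, the wave equation reads $X'=\mathsf JX+\mathsf B(1+F)X$, where
\[
\mathsf J(X_1,X_2)=(\Lambda X_2,-\Lambda X_1),\qquad
\mathsf B(F)(X_1,X_2)=(0,\Lambda^{-1/2}F\Lambda^{-1/2}X_1).
\]
The group $e^{s\mathsf J}$ is unitary. Write $P_F(t,s)$ for the propagator, and
put
\[
M_F(I)=\int_Ie^{-s\mathsf J}\,\mathsf B(F_s)\,e^{s\mathsf J}\ud s.
\]
Since $\alpha+a<2$, we can fix $\gamma>0$, $\sigma>0$ and $\theta$ with
\[
\alpha-1+4\gamma<\sigma<1-a-2\gamma,\qquad
1<2\theta<2\theta':=2-a-2\gamma-\sigma.
\]
Set $\nu=1/\theta\in(1,2)$. For integers $i\ge0$ and $T\ge2$, define
\[
[F]_i=\sup_{I\subset[i,i+1]\text{ dyadic}}\frac{\|M_F(I)\|}{|I|^\theta},\qquad
\sN(F)=\sum_{0\le i<T}[F]_i^2.
\]
Each $[\,\cdot\,]_i$ is a seminorm, and $[F]_i\le\|F\|_\infty$.

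\begin{lemma}[Growth and stability]\label{L:young}
For bounded $F$ and $F'$,
\begin{align*}
\|P_F(i+1,i)\|&\le\exp\{C(1+[F]_i^\nu)\},\\
\|P_F(i+1,i)-P_{F'}(i+1,i)\|&\le[F-F']_i\exp\{C(1+[F]_i^\nu+[F']_i^\nu)\}.
\end{align*}
\end{lemma}

\begin{proof}
The first bound is the usual a priori estimate for Young equations
(compare~\cite{Da}). For $I=[s,t]$, put
$U(I)=e^{-t\mathsf J}P_F(t,s)e^{s\mathsf J}$ and
$\mathcal E(I)=U(I)-1-M_{1+F}(I)$. Let $K=1+[F]_i$ and
$L=4/(2^{2\theta}-2)\ge1$. We claim that
$\|\mathcal E(I)\|\le LK^2|I|^{2\theta}$ for every dyadic $I\subset[i,i+1]$ with
$LK|I|^\theta\le1$.

This holds for very short $I$, because $\|\mathcal E(I)\|\le C_F|I|^2$. If it
holds for the two halves $I_\pm$ of $I$, then
$\|U(I_\pm)-1\|\le2K|I_\pm|^\theta$. The identity
\[
\mathcal E(I)=\mathcal E(I_+)+\mathcal E(I_-)+(U(I_+)-1)(U(I_-)-1)
\]
then gives
$\|\mathcal E(I)\|\le2^{-2\theta}(2L+4)K^2|I|^{2\theta}=LK^2|I|^{2\theta}$. The
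claim follows by induction. Thus $\|U(I)\|\le3$ on these intervals, and at most
$2(LK)^\nu$ of them tile $[i,i+1]$.

Put $\delta=[F-F']_i$. For $\delta>1$ the second bound follows from the first.
For $\delta\le1$, the map $\zeta\mapsto P_{F+\zeta(F'-F)}(i+1,i)$ is entire, and
the first bound controls it on the disc $|\zeta|\delta\le1$. Apply the Schwarz
lemma at $\zeta=1$. This proves Lemma~\ref{L:young}.
\end{proof}

\subsection{Plane waves}

Fix $\vartheta\in C_c^\infty(B_4)$ with $0\le\vartheta\le1$ and $\vartheta=1$ on
$B_2$. Put $\chi_T=\vartheta^2(\cdot/T)$. Let
\[
e_{\tau,\xi}(s,x)=e^{i(\tau s+\xi\cdot x)},\qquad w=1+|\tau|+|\xi|,\qquad
\fm_\gamma=w^{2\gamma}\fm.
\]
Let $\Pi_j$ project onto the frequencies with $2^j\le\jb\eta<2^{j+1}$, for
$j\ge0$.

\begin{lemma}[Two variances]\label{L:plane}
Let $|I|\le1$ and $M_{\tau,\xi}=M_{\chi_Te_{\tau,\xi}}(I)$. Then, for $X\in E$,
\[
\int\|M_{\tau,\xi}\Pi_jX\|^2\ud\fm_\gamma\le C|I|^{2\theta'}4^{-\gamma j}\|X\|^2,
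\qquad
\int\|M_{\tau,\xi}\Pi_j\|_{\rm HS}^2\ud\fm_\gamma\le C|I|^{2\theta'}(2^jT)^d.
\]
The same bounds hold for $M_{\tau,\xi}^*$.
\end{lemma}

\begin{proof}
We estimate the symbol without the cutoff, and then expand the cutoff in plane
waves.

\step1 We integrate the symbol in $\tau$.
The operator $M_{e_{\tau,\xi}}(I)$ moves frequency $\eta$ to $\eta+\xi$ and
multiplies by a matrix $b(\tau,\xi,\eta)$. With $\omega=\jb\eta$ and
$\omega'=\jb{\eta+\xi}$, integration over $I$ gives
\[
|b|\le C(\omega\omega')^{-1/2}\sum_{\pm,\pm}
\min\big(|I|,\ |\tau\pm\omega\pm\omega'|^{-1}\big).
\]
Let $a'\in\{a,a+2\gamma\}$. Splitting at $|\tau|=|z|/2$ shows that
$\int|\tau|^{a'-1}\jb{\tau-z}^{-2}\ud\tau\le C\jb z^{a'-1}$. By scaling,
\[
\int|b|^2|\tau|^{a'-1}\ud\tau
\le\frac{C|I|^{2-a'}}{\omega\omega'}\jb{|I|(\omega-\omega')}^{a'-1}
\le C|I|^{2\theta'}\max(\omega,\omega')^{-1-\sigma}.
\]
The last step is clear if $\omega$ and $\omega'$ are within a factor two.
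Otherwise $|\omega-\omega'|\ge\max(\omega,\omega')/2$, and we use
$\jb z^{a'-1}\le|z|^{-\sigma}$.

\step2 We integrate in $\xi$ and restore the cutoff.
Replace $\xi$ by $\xi+\zeta$ in the symbol. Then
$\jb\xi\le C\jb\zeta\max(\omega,\omega')$. Also
$w^{2\gamma}\le C\jb\xi^{2\gamma}(1+|\tau|^{2\gamma})$ and
$\int\jb\xi^{4\gamma-1-\sigma}\ud\mu<\infty$. Therefore,
\begin{equation}\label{E:symbol}
\int|b(\tau,\xi+\zeta,\eta)|^2\ud\fm_\gamma
\le C|I|^{2\theta'}\jb\zeta^2\jb\eta^{-2\gamma}.
\end{equation}
Write $\chi_T=\int\psi(\zeta)e^{i\zeta\cdot x}\ud\zeta$. Then
$\int|\psi|\jb\zeta\ud\zeta\le C$ and
$\int|\psi|^2\jb\zeta^2\ud\zeta\le CT^d$. Plancherel, Minkowski's inequality in
$\zeta$ and~\eqref{E:symbol} give the first bound. For the second,
$\|M_{\tau,\xi}\Pi_j\|_{\rm HS}^2$ is the integral of
$|\psi(\zeta)|^2|b(\tau,\xi+\zeta,\eta)|^2$ over all $\zeta$ and over $\eta$ in
the $j$th shell.

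The adjoint has a symbol obeying the same estimate with $(-\tau,-\xi)$ in place
of $(\tau,\xi)$, and $\fm_\gamma$ is even. This proves Lemma~\ref{L:plane}.
\end{proof}

\begin{lemma}[Controls]\label{L:controls}
For a bounded function $h$, whenever the right sides are finite,
\begin{align}
[\chi_Th]_i&\le C\|h\|,\label{E:c1}\\
\sN(\chi_Th)&\le C\Big(\|h\|^2+\int_\R\|h_s\|_\mu^2\ud s\Big),\label{E:c2}\\
[\chi_Th]_i&\le C\sup_s\big(\|\Lambda^{-\gamma}h_s\|_\mu
+\|\Lambda^{-\gamma}\partial_sh_s\|_\mu\big).\label{E:c3}
\end{align}
\end{lemma}

\begin{proof}
If $h=\int\phi\,e_{\tau,\xi}\ud\fm$, then
$M_{\chi_Th}(I)X=\int\phi\,M_{\tau,\xi}X\ud\fm$. Sum the first bound of
Lemma~\ref{L:plane} over $j$ and apply Cauchy--Schwarz. This gives
$[\chi_Th]_i\le C\|\Lambda^{-\gamma}h\|$, and in particular~\eqref{E:c1}.

Now replace $h$ by $\psi_ih$, where $\psi_i(s)=\psi(s-i)$ and
$\psi\in C_c^\infty(\R)$ equals one on $[0,1]$. This does not change
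$[\chi_Th]_i$. Bounding the $\dot H^{(1-a)/2}$ norm in time by the $H^1$ norm
gives~\eqref{E:c3}. For~\eqref{E:c2}, use
$\sum_i\|\psi_ih\|_{H^s}^2\le C\|h\|_{H^s}^2$ for $\cH_\mu$-valued functions.
This is clear for $s=0,1$, and follows for $s=(1-a)/2$ by interpolation. This
proves Lemma~\ref{L:controls}.
\end{proof}

\subsection{Gaussian potentials}

We import the noncommutative Khintchine inequality \cite{LP,Bu}. For independent
real standard Gaussians $g_k$, operators $A_k$, and Schatten index $b\ge2$,
\begin{equation}\label{E:nck}
\Big(\E\Big\|\sum g_kA_k\Big\|_{\mathcal S_b}^b\Big)^{1/b}
\le C\sqrt b\,\max\Big\{\Big\|\Big(\sum A_k^*A_k\Big)^{1/2}\Big\|_{\mathcal S_b},
\Big\|\Big(\sum A_kA_k^*\Big)^{1/2}\Big\|_{\mathcal S_b}\Big\}.
\end{equation}

\begin{proposition}[The noise in the seminorm]\label{P:gauss}
Let $F$ be a continuous, centered, stationary, possibly complex Gaussian field
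whose spectral measure is at most $D^2\fm_\gamma$. For all $T\ge2$,
\[
\E\exp\bigg(\frac{c}{D^2\log T}\max_{i<T}[\chi_TF]_i^2\bigg)\le2.
\]
\end{proposition}

\begin{proof}
Expand $F$ as a uniformly convergent Gaussian series on
$[0,T]\times\overline B_{4T}$. Then $M=M_{\chi_TF}(I)$ has the form
$\sum g_kA_k$. Let $Q$ be $\E M^*M$ or $\E MM^*$. By stationarity,
$\E\|MX\|^2\le D^2\int\|M_{\tau,\xi}X\|^2\ud\fm_\gamma$, and likewise for $M^*$.
Lemma~\ref{L:plane} thus gives
\[
\|Q^{1/2}\Pi_j\|\le CD|I|^{\theta'}2^{-\gamma j},\qquad
\|Q^{1/2}\Pi_j\|_{\rm HS}\le CD|I|^{\theta'}(2^jT)^{d/2}.
\]
Use $\|A\|_{\mathcal S_b}\le\|A\|^{1-2/b}\|A\|_{\rm HS}^{2/b}$ and sum over $j$.
For $b$ at least a fixed $b_0$, we obtain
$\|Q^{1/2}\|_{\mathcal S_b}\le CD|I|^{\theta'}T^{d/b}$. Apply~\eqref{E:nck} and
sum over all dyadic intervals. After increasing $b_0$,
\[
\E\max_{i<T}[\chi_TF]_i^b
\le T\sum_{l\ge0}2^{l-l(\theta'-\theta)b}(CD\sqrt b)^bT^d
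\le(CD\sqrt b)^bT^{d+1}.
\]
So the $L^b$ norm of the maximum is at most $CD\sqrt b$ for $b\ge b_0+\log T$,
and at most $CD\sqrt{b\log T}$ for every $b\ge1$. Summing the exponential series
proves Proposition~\ref{P:gauss}.
\end{proof}

\subsection{The solution}

Let $F$ be continuous together with its spatial derivatives. Write $u[F](x)$ for
the value at $(T,x)$ of the classical solution with potential $F$ and data
$(1,0)$. By finite propagation, its restriction to $B_1$ is unchanged if we use
the potential $\chi_TF$ and the data $(\chi_T,0)$. Hence
\begin{equation}\label{E:local}
\|u[F]\|_{L^2(B_1)}\le CT^{d/2}\|P_{\chi_TF}(T,0)\|,
\end{equation}
and the same bound holds for the difference of two solutions.

Energy estimates in $H^k$, $k>d/2$, bound the $j$th Duhamel term of $u[F](0)$ by
$C_T^{j+1}\|\chi_TF\|_{C_tC_x^k}^j/j!$. Thus $u[F](0)$ is an entire function of
$F$. If $V$ is fixed and $Z$ is Gaussian, then $f(\zeta)=u[V+\zeta Z](0)$ is
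entire with values in $L^2(\Omega)$, and its coefficient $f_j$ lies in the sum of
the Wiener chaoses of order at most $j$. Hypercontractivity
\cite[Theorem~5.10]{Ja} gives $\|f_j\|_p\le p^{j/2}\|f_j\|_2$ for $p\ge2$. With
Cauchy's estimate for $\|f_j\|_2$, we obtain
\begin{equation}\label{E:hyper}
\|f(1)\|_p\le2\sup_{|\zeta|=2\sqrt p}\|f(\zeta)\|_2.
\end{equation}
This also applies to the difference of two such functions.

Let $W^{(n)}$ be the part of $W$ with spectrum in $\{w\le n\}$. This is a
regularization.

\begin{proposition}[Construction and scaling]\label{P:construction}
For every regularization, the classical solutions converge at each $(t,x)$ in
every $L^p(\Omega)$, to a limit that does not depend on the regularization. If
$u_\eps$ denotes the solution with noise $\eps W$, then
\begin{equation}\label{E:scaling}
u(t,x)\overset{\rm law}=u_\eps(T,0),\qquad\eps=(t/T)^{\beta/2},\quad T>0.
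\end{equation}
\end{proposition}

\begin{proof}
The field $c^2W(c\,\cdot)$ has the law of $c^{\beta/2}W$. Dilations and
translations preserve regularizations. It therefore suffices to prove convergence
at $(T,x)=(2,0)$ for an arbitrary amplitude, and \eqref{E:scaling} will follow.

The difference $W_n-W^{(l)}$ has spectral measure at most
$2(q_n+1_{\{w>l\}})\fm\le D^2\fm_\gamma$, where $D\to0$ as $n,l\to\infty$. Both
fields have spectral measure at most $C\fm$. Since $\nu<2$,
Lemma~\ref{L:young} and Proposition~\ref{P:gauss} show that
$\|P_{\zeta\chi_2W_n}(2,0)-P_{\zeta\chi_2W^{(l)}}(2,0)\|\to0$ in $L^2(\Omega)$,
uniformly for bounded $\zeta\in\mathbb C$. By joint stationarity
and~\eqref{E:local},
\[
\E\big|u[\zeta W_n](0)-u[\zeta W^{(l)}](0)\big|^2
=|B_1|^{-1}\,\E\big\|u[\zeta W_n]-u[\zeta W^{(l)}]\big\|_{L^2(B_1)}^2\to0.
\]
By~\eqref{E:hyper} the convergence holds in every $L^p$. Taking $W_n=W^{(n)}$
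shows that the limit exists, and taking a general $W_n$ shows that the limit is
the same. This proves Proposition~\ref{P:construction}.
\end{proof}

\paragraph{What we now have.}
The solution exists under Hypothesis~\ref{H:gen}, and the noise $\eps W$
typically has seminorm $O(\eps\sqrt{\log T})$ on all unit intervals of $[0,T]$.

\section{The upper bound}\label{S:upper}

Can some fluctuation of the noise outperform the slowly varying controls? We
first rule this out for the propagator, and then pass to one point. In this
section and the next, we work along a sequence of pairs $(T,\eps)$ with
\begin{equation}\label{E:regime}
T\in\mathbb N,\qquad T\to\infty,\qquad\eps(\log T)^{(d+1)/2}\to0.
\end{equation}
We write $\Sigma=T^a/\eps^2$ and $\chi=\chi_T$.

\subsection{Deterministic growth}

\begin{lemma}[Static potentials]\label{L:static}
Let $V(x)$ be real and bounded, with
$|\int Vf^2|\le\frac12\|\nabla f\|_2^2+K\|f\|_2^2$ for real $f\in H^1$. Let
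$z_0\ge0$. If both components $u,\partial_tu$ of a state $X$ lie in the spectral
subspace $\{\Delta+V\le z_0\}$, then
\[
\|P_V(t,0)X\|\le C_K(1+t)e^{t\sqrt{z_0}}\|X\|,\qquad t\ge0.
\]
\end{lemma}

\begin{proof}
The operator $A=K+1-\Delta-V$ satisfies
$\frac12\Lambda^2\le A\le(2K+2)\Lambda^2$. By operator monotonicity of the square
root, the norm of $(A^{1/4}u,A^{-1/4}\partial_tu)$ is equivalent to $\|X\|$, with
constants depending only on $K$. In these coordinates the propagator acts at the
spectral value $z\le K$ by a matrix with entries
\[
\cosh(t\sqrt z),\qquad\sqrt{K+1-z}\;\frac{\sinh(t\sqrt z)}{\sqrt z},\qquad
\frac{\sqrt z\,\sinh(t\sqrt z)}{\sqrt{K+1-z}}.
\]
Each is at most $C_K(1+t)e^{t\sqrt{z_+}}$ in absolute value. This proves
Lemma~\ref{L:static}.
\end{proof}

\begin{proposition}[Growth near a control]\label{P:growth}
Fix $r,\eta>0$. There is $C_*$ such that the following holds for all large $T$.
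For every control $h$ with bounded spectrum and $\|h\|\le r$, and every bounded
complex potential $F$,
\[
\log\|P_{\chi h_{\cdot/T}+F}(T,0)\|
\le T\big(\cA r^{2/(4-\alpha)}+\eta\big)+C_*\sN(F).
\]
\end{proposition}

\begin{proof}
We freeze the control on blocks of a fixed integer length $\ell$, and sort the
blocks into three kinds. All error terms are uniform in $h$.

\step1 We freeze the control.
Put $L=\log T$ and split $h=h^0+h^1+h^2$. Here $h^1$ has spectrum in
$\{|\tau|>L\}$, $h^2$ in $\{|\tau|\le L,\ |\xi|>L^{2/\gamma}\}$, and $h^0$ is the
rest. By \eqref{E:time}, \eqref{E:c2} and \eqref{E:c3},
\[
\sN(\chi h^1_{\cdot/T})\le Cr^2(T^a+TL^{a-1}),\qquad
[\chi h^2_{\cdot/T}]_i\le CrL^{a/2-2}.
\]
By Cauchy--Schwarz, $h^0_s$ and $\partial_sh^0_s$ are bounded by a power of
$\log T$, both in $L^\infty$ and in $\cH_\mu$.

Cut $[0,T]$ into blocks $J_j$ of length $\ell$, the last possibly shorter, and
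put $V_j=h^0_{j\ell/T}$. On $J_j$, write
$\chi h_{\cdot/T}+F=\chi V_j+F'$. Since $\lambda$ is $1$-Lipschitz in $L^\infty$,
Riemann sums give
\begin{equation}\label{E:frozen}
\begin{gathered}
\sN(F')\le2\sN(F)+o(T),\qquad
\sum_j\ell\|V_j\|_\mu^2\le Cr^2T+o(T),\\
\sum_j\ell\sqrt{\lambda(V_j)}\le TR(h^0)+o(T)\le T\cA r^{2/(4-\alpha)}+o(T).
\end{gathered}
\end{equation}

\step2 We estimate one block.
Let $P^j$ be the propagator across $J_j$, and let $b_j$ be the sum of $[F']_i^2$
over its unit intervals. Lemma~\ref{L:young} and \eqref{E:c3} give
\begin{equation}\label{E:crude}
\log\|P^j\|\le C\big(\ell+\ell\|V_j\|_\mu^\nu+b_j\big),
\end{equation}
with $C$ independent of $\ell$. Let $K\ge1$ and $\delta>0$.

If $\|V_j\|_\mu>K$, then \eqref{E:crude} is at most
$2CK^{\nu-2}\ell\|V_j\|_\mu^2+Cb_j$. If $\|V_j\|_\mu\le K$ and $b_j>\delta$, it is
at most $C_{K,\ell,\delta}\,b_j$.

Suppose finally that $\|V_j\|_\mu\le K$ and $b_j\le\delta$. If
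$\delta=\delta(K,\ell)$ is small, Lemma~\ref{L:young} shows that $P^j$ is within
distance one of the propagator of $\chi V_j$. Write $\chi=\vartheta_T^2$. For
real $f$,
\[
\int\chi V_jf^2=\jb{V_j,(\vartheta_Tf)^2},\qquad
\|\nabla(\vartheta_Tf)\|_2^2
=\int\vartheta_T^2|\nabla f|^2-\int\vartheta_T\Delta\vartheta_T\,f^2.
\]
Thus $\lambda(\chi V_j)\le\lambda(V_j)+CT^{-2}$. By Lemma~\ref{L:basic}(i),
$\chi V_j$ satisfies the form bound of Lemma~\ref{L:static} with a constant
depending only on $K$. Hence
\[
\log\|P^j\|\le\log\big(C_K(1+\ell)\big)+\ell\sqrt{\lambda(V_j)}+C\ell/T.
\]

\step3 We choose the parameters.
By \eqref{E:frozen} and $\nu<2$, we can choose $K$ so that the terms
$2CK^{\nu-2}\ell\|V_j\|_\mu^2$ sum to at most $\eta T/3$. Next choose $\ell$ with
$\log(C_K(1+\ell))\le\eta\ell/3$, and then choose $\delta$. Summing over the
blocks and using \eqref{E:frozen} proves Proposition~\ref{P:growth}.
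\end{proof}

\subsection{From the propagator to one point}

We import Gaussian isoperimetry \cite{Bo,Led}. Let $G$ be a centered Gaussian
vector in a separable Banach space, and let $\mathcal K$ be the compact unit ball
of its Cameron--Martin space. If $A$ is closed and $\PP(G\in A)\ge1/2$, then
$\PP(G\notin A+\rho\mathcal K)\le e^{-\rho^2/2}$.

\begin{proposition}[Upper tail bound]\label{P:upper}
Under \eqref{E:regime},
$\limsup\Sigma^{-1}\log\PP(|u_\eps(T,0)|>e^{T-1})\le-r_*^2/2$.
\end{proposition}

\begin{proof}
Fix $r<r_*$ and $\eta>0$ with $\cA r^{2/(4-\alpha)}+4\eta\le1$. Let $C_*$ be as in
Proposition~\ref{P:growth}. We work with $W^{(n)}$, and all estimates are uniform
in $n$. Split $W^{(n)}=V+Z$ at spatial frequency $\Theta=T^{1/\gamma}$, with $V$
the lower part. The fields $V$ and $Z$ are real, stationary and independent, and
$V$ is entire in $x$.

\step1 We define a good event for $V$.
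Regard $\eps V$ as a random element of $C([0,T]\times\overline B_{4T})$. By
Proposition~\ref{P:gauss}, the closed set
$A=\{F:\sN(\chi F)\le C\eps^2T\log T\}$ has probability at least $1/2$. By
\eqref{E:time}, every element of $r\sqrt\Sigma\,\mathcal K$ has the form
$h_{\cdot/T}$, where $h$ has bounded spectrum and $\|h\|\le r$. The event
$\mathcal G=\{\eps V\in A+r\sqrt\Sigma\,\mathcal K\}$ satisfies
\begin{equation}\label{E:good}
\PP(\mathcal G^c)\le e^{-r^2\Sigma/2}.
\end{equation}
Put $y_0=(1-2\eta)T$. Since $\eps^2\log T\to0$, Proposition~\ref{P:growth} shows
that, on $\mathcal G$ and for large $T$,
\begin{equation}\label{E:robust}
\log\|P_{\chi(\eps V+F)}(T,0)\|\le y_0+2C_*\sN(\chi F)
\end{equation}
for every continuous complex $F$.

\step2 We bound a conditional second moment at one point.
Fix $V$ in $\mathcal G$, and write $\E_Z$ for expectation over $Z$. For
$|\zeta|=2/\eps$ and $z\in\mathbb C^d$, put
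\[
f(\zeta,z)=u\big[\eps V(\cdot,\cdot+z)+\zeta\eps Z\big](0).
\]
This is holomorphic in $z$. Set $V_{x'}=V(\cdot,\cdot+ix')-V$ for $x'\in\R^d$.
Because the law of $Z$ is invariant under real translations,
\[
\E_Z|f(\zeta,x+ix')|^2=\E_Z\big|u[\eps V+\eps V_{x'}+\zeta\eps Z](x)\big|^2.
\]
Apply the sub-mean-value inequality to $|f(\zeta,\cdot)|^2$ on the ball of radius
$\rho=1/(T\Theta)$ in $\mathbb C^d$, and enlarge the range of $x$ to $B_1$. With
\eqref{E:local} and \eqref{E:robust}, this gives
\[
\E_Z|f(\zeta,0)|^2\le C\rho^{-d}T^de^{2y_0}\;\E_Ze^{32C_*\sN(\chi Z)}\;
\frac1{|B_\rho|}\int_{B_\rho}e^{8C_*\eps^2\sN(\chi V_{x'})}\ud x'.
\]

The field $Z$ satisfies the hypothesis of Proposition~\ref{P:gauss} with
$D=\Theta^{-\gamma}=1/T$. For $x'\in B_\rho$, the field $V_{x'}$ satisfies it
with $D=2/T$, since $|e^{-x'\cdot\xi}-1|\le2/T$ for $|\xi|\le\Theta$. As
$\sN\le T\max_i[\,\cdot\,]_i^2$, we have for large $T$
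\begin{equation}\label{E:tiny}
\E e^{32C_*\sN(\chi Z)}\le2,\qquad\E e^{4C_*\sN(\chi V_{x'})}\le2.
\end{equation}

\step3 We pass to a very high moment.
Take $p=\eps^{-2}\ge2$, so that $2\sqrt p=2/\eps$. Apply \eqref{E:hyper} in the
variable $Z$, then Step~2 and Jensen's inequality. On $\mathcal G$,
\[
\E_Z\big|u[\eps W^{(n)}](0)\big|^p\le(T^Ce^{y_0})^p\,
\frac1{|B_\rho|}\int_{B_\rho}e^{4C_*\sN(\chi V_{x'})}\ud x'.
\]
Take the expectation over $V$ and use \eqref{E:tiny}. Markov's inequality gives
\[
\PP\big(|u[\eps W^{(n)}](0)|>e^{T-1},\ \mathcal G\big)
\le2\big(T^Ce^{1-2\eta T}\big)^p\le e^{-\eta T/\eps^2}=e^{-\eta T^{1-a}\Sigma}.
\]
Since $a<1$, this is negligible compared with \eqref{E:good}. Let $n\to\infty$ at
fixed $(T,\eps)$, then $T\to\infty$, and then $r\uparrow r_*$. This proves
Proposition~\ref{P:upper}.
\end{proof}

\section{The lower bound}\label{S:lower}

After the noise is shifted toward a control, could the remaining noise cancel the
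growth? The spectral gap prevents this, once the state is close to the growing
mode. The difficulty is the start: the localized constant datum has norm of order
$T^{d/2}$, and most of it lies far from that mode.

Suppose for now that the support of $\mu$ spans $\R^d$. Fix $r>r_*$ and a step
control $h$ from Lemma~\ref{L:gap}. Put $T_j=\lfloor jT/N\rfloor$ and
$k=\sum_j1_{[T_{j-1},T_j)}V_j$. Then $k_{T\cdot}\to h$ in $\cH$, by the dominated
convergence argument of Lemma~\ref{L:basic}(iii). Thus $\|k\|^2\le r^2T^a$ for
large $T$.

\begin{lemma}[Stable growth]\label{L:cone}
Let $\delta_T(\log T)^{d/2}\to0$. For all large $T$ and every real bounded $F$
with $\max_{i<T}[F]_i\le\delta_T$, the solution $v$ with potential $k+F$ and data
$(\chi_T,0)$ satisfies $v(T,x)\ge e^T$ on at least half of $B_1$.
\end{lemma}

\begin{proof}
We follow the component along the growing mode, one unit of time at a time.

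\step1 We derive a one-step estimate.
For $1\le j\le N$, let $r_j=\sqrt{\lambda(V_j)}$ and let $\varphi_j>0$ be the
normalized eigenfunction. Let $\mathsf e_j$ be the state with
$(v,\partial_tv)=(\varphi_j,r_j\varphi_j)$, and define
\[
\mathsf a_j(X)=\tfrac12\big(\jb{v,\varphi_j}
+r_j^{-1}\jb{\partial_tv,\varphi_j}\big).
\]
With $P_j=P_{V_j}(1,0)$, we have $P_j\mathsf e_j=e^{r_j}\mathsf e_j$,
$\mathsf a_jP_j=e^{r_j}\mathsf a_j$ and $\mathsf a_j(\mathsf e_j)=1$. The kernel
of $\mathsf a_j$ is the sum of the decaying mode $(\varphi_j,-r_j\varphi_j)$ and
the states orthogonal to $\varphi_j$ in both components. By the gap and
Lemma~\ref{L:static}, there is $g>0$ such that
$|Y|_j=\sup_{i\ge0}e^{-(r_j-2g)i}\|P_j^iY\|$ is an equivalent norm on this
kernel.

On $[T_{j-1},T_j]$, write $X=A\mathsf e_j+Y$ with $A=\mathsf a_j(X)$. By
Lemma~\ref{L:young}, one unit of time sends $(A,Y)$ to $(A',Y')$ with
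\begin{equation}\label{E:onestep}
|A'-e^{r_j}A|\le C\delta_T(|A|+|Y|_j),\qquad
|Y'|_j\le e^{r_j-2g}|Y|_j+C\delta_T(|A|+|Y|_j).
\end{equation}
Suppose that $A>0$ and that $\varrho=|Y|_j/A$ is $O((\log T)^{d/2})$. Then
$\delta_T(1+\varrho)\to0$, and \eqref{E:onestep} gives
\begin{equation}\label{E:cone}
A'\ge e^{r_j-o(1)}A,\qquad\varrho'\le e^{-g}\varrho+C\delta_T.
\end{equation}
In particular, the assumption on $\varrho$ persists.

\step2 We treat the initial datum.
Let $l=\lceil L\log T\rceil$ with $L>d/g$, and split
$\chi_T=\chi_l+(\chi_T-\chi_l)$. The first part starts with
$A=\frac12\int\chi_l\varphi_1\ge c$ and $\varrho\le Cl^{d/2}$. By \eqref{E:cone},
at time $l$ it has $A\ge ce^{(r_1-g/2)l}$ and $\varrho=o(1)$.

The second part vanishes on $B_l$ until time $l$, by finite propagation. In
computing its amplitude we may therefore replace $\varphi_1$ by
$(1-\chi_{l/4})\varphi_1$, whose $H^1$ norm tends to zero. Hence $|A|\le|Y|_1$ at
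these times, and \eqref{E:onestep} gives $|Y'|_1\le e^{r_1-g}|Y|_1$. At time $l$
this part has norm at most $CT^{d/2}e^{(r_1-g)l}$. By the choice of $L$, this is
negligible compared with the amplitude of the first part. The full solution thus
has $A\ge c$ and $\varrho=o(1)$ at time $l$.

\step3 We cross the junctions.
By \eqref{E:cone}, the state at time $T_j$ is $A(\mathsf e_j+o(1))$. For $j<N$,
\[
\mathsf a_{j+1}(\mathsf e_j)
=\tfrac12(1+r_j/r_{j+1})\jb{\varphi_j,\varphi_{j+1}}>0.
\]
So the next interval starts with amplitude at least $cA$ and with $\varrho=O(1)$.
At time $T$ we obtain $v(T)=A(\varphi_N+o(1))$ in $L^2$, with
\[
\log A\ge T\Big(\frac1N\sum_{j=1}^Nr_j-o(1)\Big)=T(R(h)-o(1)).
\]
Since $R(h)>1$ and $\varphi_N>0$, this proves Lemma~\ref{L:cone}.
\end{proof}

\begin{proposition}[Lower tail bound]\label{P:lower}
Under \eqref{E:regime},
$\liminf\Sigma^{-1}\log\PP(u_\eps(T,0)\ge e^T)\ge-r_*^2/2$.
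\end{proposition}

\begin{proof}
If the support of $\mu$ spans a proper subspace, then the noise, the solution and
all controls are constant in the orthogonal directions. Dropping these
coordinates changes neither $u$ nor $\lambda$, and \eqref{E:regime} still holds.
We may therefore assume that the support spans $\R^d$.

Let $k^{(n)}$ be the part of $k$ with spectrum in $\{w\le n\}$. On $B_{2T}$,
\[
\eps W^{(n)}+k^{(n)}=k+F,\qquad F=\chi\big(\eps W^{(n)}+k^{(n)}-k\big).
\]
For large $n$, Proposition~\ref{P:gauss} and \eqref{E:c1} give
$\max_i[F]_i\le C\eps\sqrt{\log T}$ with probability at least $1/2$. By
\eqref{E:regime}, Lemma~\ref{L:cone} applies to such $F$. Let $\Omega_n$ be the
event that $u[\eps W^{(n)}]\ge e^T$ on at least half of $B_1$. By finite
propagation, $\Omega_n$ has probability at least $1/2$ after $W$ is shifted by
$k^{(n)}/\eps$.

This shift has norm $s\le r\sqrt\Sigma$. In the Cameron--Martin formula
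\cite[Theorem~14.1]{Ja}, the density is $e^{-s\mathcal N-s^2/2}$ for a standard
Gaussian $\mathcal N$, and $\PP(\mathcal N\le2)\ge3/4$. Hence
\[
\PP(\Omega_n)\ge\tfrac14\exp\big(-\tfrac12r^2\Sigma-2r\sqrt\Sigma\big).
\]
By stationarity, $\PP(u[\eps W^{(n)}](0)\ge e^T)\ge\frac12\PP(\Omega_n)$. Let
$n\to\infty$, then $T\to\infty$, and then $r\downarrow r_*$. This proves
Proposition~\ref{P:lower}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:tail}]
Take any sequence with $y\to\infty$ and $0<t\le y/(\log y)^d$. Use
\eqref{E:scaling} with $T=\lceil y\rceil$. Then $\eps\le(\log y)^{-d\beta/2}$, so
\eqref{E:regime} holds because $\beta>2$. Also
$\Sigma=T^{4-\alpha}/t^\beta\sim y^{4-\alpha}/t^\beta$ and $T-1<y\le T$.
Propositions~\ref{P:upper} and~\ref{P:lower} prove Theorem~\ref{T:tail}.
\end{proof}

\section{Moments and the conjectured constant}\label{S:moments}

Absolute moments follow from the tail by Laplace's method. Does cancellation make
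the odd moments smaller? The tail alone cannot answer this, so we return to the
Wick expansion.

\subsection{Real orders}

\begin{proof}[Proof of Theorem~\ref{T:moments}]
Put $y_*=p^{1/(3-\alpha)}t^\kappa$ and
$\Sigma_*=p^mt^\kappa=py_*=y_*^{4-\alpha}/t^\beta$. Both tend to infinity, and
$t\le Cy_*^{1/\kappa}$ with $\kappa>1$. Let $I(z)=\frac12(z/\cA)^{4-\alpha}$. For
fixed $\eta>0$, Theorem~\ref{T:tail} gives
\[
\log\PP\big(|u(t,x)|\ge e^{zy_*}\big)=-(1+o(1))\Sigma_*I(z),
\]
uniformly in $z\ge\eta$. Note that $\sup_{z>0}\{z-I(z)\}=S$. Markov's inequality
at the maximizing $z$ gives the lower bound. For the upper bound,
\[
\E|u(t,x)|^p\le e^{\eta\Sigma_*}
+\Sigma_*\int_\eta^\infty e^{\Sigma_*(z-(1-\eta)I(z))}\ud z
\]
eventually. Take logarithms, divide by $\Sigma_*$, and let $\eta\downarrow0$
after the limit. This proves Theorem~\ref{T:moments}.
\end{proof}

\subsection{Signed moments}

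\begin{proof}[Proof of Theorem~\ref{T:signed}]
The upper bound follows from Theorem~\ref{T:moments}. For the lower bound, we
keep only those Wick diagrams that split the wave into static pieces, and we use
each piece twice. Take $T=t^\kappa$ in \eqref{E:scaling}, so that
$\eps^2=T^{a-1}$. Here $T$ need not be an integer.

\step1 We write the moment as a nonnegative sum.
Let $W_n$ be the Gaussian mollification of $W$ whose covariance
$K_n(s)\Gamma_n(x)$ is that of $W$ convolved with the heat kernel of variance
$1/n$. Then $\Gamma_n\ge0$, and $K_n(s)\ge(|s|+1)^{-a}$ by Jensen's inequality.
For $d\le3$, the retarded fundamental solution $\mathsf G$ is a positive measure
on $\R^{1+d}$ with spatial mass $s$ at time $s$.

The $j$th Duhamel term of $u_n=u[\eps W_n](0)$ integrates $j$ noise factors along
a time-ordered chain of vertices ending at $(T,0)$, with a factor $\mathsf G$
between consecutive vertices. The total mass is $T^{2j}/(2j)!$, so the series
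converges absolutely in every $L^p$. By Wick's formula, $\E u_n^p$ is a sum of
nonnegative integrals, indexed by $p$ chains and a pairing of all their vertices.
In particular, $\E u_n^p\ge1$.

\step2 We build a connecting kernel.
A \emph{link} consists of six consecutive vertices $z_1,\dots,z_6$ of one chain,
paired as $(z_1,z_2)$, $(z_3,z_4)$, $(z_5,z_6)$, with time gap at most one inside
each pair. Integrating out $z_2,\dots,z_5$ leaves the kernel
\[
\mathsf L=\mathsf D*\mathsf G*\mathsf D*\mathsf G*\mathsf D,\qquad
\mathsf D=\eps^2\,1_{\{s\le1\}}K_n(s)\Gamma_n(x)\,\mathsf G,
\]
in the variable $z_6-z_1$. The measure $\mathsf D$ is carried by
$\{0\le s\le1,\ |x|\le1\}$. Its mass is at least $c\eps^2$ for all large $n$.
Indeed, $\int_0^1\mathsf G(s,x)\ud s\ge c$ on $B_{1/2}$, and $\Gamma(B_{1/4})>0$
by homogeneity.

Inside the light cone, $\mathsf G*\mathsf G$ has density $1/(8\pi)$ for $d=3$,
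density $(s^2-|x|^2)^{1/2}/(4\pi)$ for $d=2$, and density $(s^2-x^2)/8$ for $d=1$.
It follows that
\begin{equation}\label{E:link}
\mathsf L\text{ has density at least }c\eps^6\text{ on }\{|x|\le s-7\}.
\end{equation}

\step3 We choose the static pieces.
Fix $N$ and a continuous $\psi:[0,1]\to\cH_\mu$. For $1\le i,j\le N$, put
\[
K_{ij}=\Big(\frac{|i-j|+2}N\Big)^{-a},\qquad\psi_j=\frac{\psi(j/N)}N,\qquad
h_i=\sum_jK_{ij}\psi_j,\qquad v_N=\sum_{i,j}K_{ij}\jb{\psi_i,\psi_j}_\mu.
\]
The matrix $K$ is positive semidefinite, being a mixture of the kernels
$e^{-z|i-j|}$. Let $(\mathcal V_j)$ be centered static Gaussian fields with
covariances $T^{-1}K_{ij}\Gamma_n$. Let $I_j=[(j-1)T/N,jT/N]$. For $T\ge N$,
$s\in I_i$ and $s'\in I_j$,
\begin{equation}\label{E:minorant}
\eps^2K_n(s-s')\ge T^{-1}K_{ij}.
\end{equation}

Let $\mathcal J=\{j:\lambda(h_j)>0\}$. If it is empty, the bound
\eqref{E:finiteN} below follows from $\E u_n^p\ge1$, so suppose it is not. For
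$j\in\mathcal J$, fix $\lambda_j\in(0,\lambda(h_j))$ and a nonnegative unit
$g_j\in C_c^\infty(B_b)$ with $\jb{h_j,g_j^2}-\|\nabla g_j\|_2^2>\lambda_j$. Here
$b\ge1$ is common to all $j$.

Put $L=2b+10$ and $\ell=T/(2N)-2L$. Cut each $I_j$, $j\in\mathcal J$, into two
halves. A half that starts at time $s_0$ contains the \emph{window}
$[s_0+L,s_0+L+\ell+1]$. We call the first and last unit intervals of a window its
entrance and exit.

\step4 We extract a square.
Keep only the following chains. Each starts with a link from $[0,1]\times B_1$ to
the first entrance. Further links join each exit to the next entrance. A final
link joins the last exit to $[T-1,T]\times B_1$. Between an entrance vertex and
the next exit vertex there may be any number of free vertices. The free vertices
of all $p$ chains are paired among themselves in all possible ways.

A given diagram arises in at most three ways per link. To see this, fix a time in
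the gap that the link spans, at distance greater than one from both ends of the
gap. Exactly two, three or four vertices of the link precede this time, and this
number locates the link in its chain.

At entrances and exits of a window in $I_j$, insert the weight
$g_j/\|g_j\|_\infty\le1$. Bound each link below by \eqref{E:link}, and each pair
of free vertices below by \eqref{E:minorant}. The final factor $\mathsf G$ to
$(T,0)$ contributes $1/2$. What remains is the Wick expansion of a product over
the windows of all $p$ chains. A window in $I_j$ contributes
\[
A_j=\int_0^1\!\!\int_0^1
\big\langle g_j,\ \mathsf s_{\ell+s'-s}(H_j)\,g_j\big\rangle\ud s\ud s',\qquad
\mathsf s_\tau(z)=\frac{\sinh(\tau\sqrt z)}{\sqrt z},
\]
where $H_j=\Delta+\mathcal V_j1_{B_{b+T}}$. Indeed, summing over the free
vertices gives the Duhamel series of the static propagator
$\mathsf s_\tau(H_j)$. The two windows of $I_j$ give the same random variable.
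There are at most $2N+1$ links per chain, so
\begin{equation}\label{E:square}
\E u_n^p\ge(c\eps^6)^{p(2N+1)}\;\E\prod_{j\in\mathcal J}A_j^{2p},
\end{equation}
with $c$ independent of $T$ and of large $n$. The integrand on the right is
nonnegative.

\step5 We restrict to a favorable event.
For $|\tau-\ell|\le1$ and real $z$, we have
$\mathsf s_\tau(z)\ge\mathsf s_{\ell-1}(z_+)-2\ell$. The right side is convex and
nondecreasing in $z$. Apply Jensen's inequality to the spectral measure of $g_j$.
For large $T$, we obtain
\[
A_j\ge ce^{\ell\sqrt{\lambda_j}}\qquad\text{whenever}\qquad
\jb{\mathcal V_j,g_j^2}-\|\nabla g_j\|_2^2>\lambda_j.
\]
Restrict \eqref{E:square} to the event that this holds for all $j\in\mathcal J$.
It is an open condition on a finite Gaussian vector, so we may let $n\to\infty$
and replace $\Gamma_n$ by $\Gamma$.

For the limiting fields, $(h_j)$ is a Cameron--Martin shift of squared norm
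$Tv_N$. After this shift the event has probability tending to one. As in
Proposition~\ref{P:lower}, its probability before the shift is therefore at least
$e^{-Tv_N/2-o(T)}$. Let $T\to\infty$ and then $\lambda_j\uparrow\lambda(h_j)$:
\begin{equation}\label{E:finiteN}
\liminf_{t\to\infty}t^{-\kappa}\log\E u^p(t,x)
\ge\frac pN\sum_{j=1}^N\sqrt{\lambda(h_j)}-\frac{v_N}2.
\end{equation}

\step6 We optimize.
Define the control $h^\psi_s=\int_0^1|s-s'|^{-a}\psi(s')\ud s'$. It satisfies
$\jb{h,h^\psi}_\cH=\int_0^1\jb{h_s,\psi(s)}_\mu\ud s$ for all $h\in\cH$. As
$N\to\infty$, dominated convergence gives $h_{\lceil Ns\rceil}\to h^\psi_s$ in
$\cH_\mu$ and $v_N\to\|h^\psi\|^2$. By lower semicontinuity and Fatou's lemma,
the left side of \eqref{E:finiteN} is at least
$pR(h^\psi)-\frac12\|h^\psi\|^2$.

A control orthogonal to every $h^\psi$ vanishes on $[0,1]$. Projecting onto the
closure of $\{h^\psi\}$ thus preserves $R$ and does not increase the norm. By
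Lemma~\ref{L:basic}(ii), the supremum over $\psi$ equals $p^mS$. This proves
Theorem~\ref{T:signed}.
\end{proof}

\subsection{Comparison with the conjectured constant}

\begin{proof}[Proof of Corollary~\ref{C:conj}]
Let $h$ be a step control with $\|h\|\le1$. On each step choose a unit function
$g_s\in C_c^\infty$ within $\eta$ of the supremum $\lambda(h_s)$. By
Cauchy--Schwarz, first in time and then in $\cH$,
\[
R(h)^2\le\int_0^1\lambda(h_s)\ud s
\le\int_0^1\big(\jb{h_s,g_s^2}-\|\nabla g_s\|_2^2\big)\ud s+\eta
\le\mathcal M+\eta.
\]
Lemma~\ref{L:basic} now gives $\cA^2\le\mathcal M$. With $q=4-\alpha$, the
definitions of $S$ and $L^*$ yield
\[
\Big(\frac{L^*}S\Big)^{3-\alpha}
\ge\frac{q^{q/2}(q-2a)^{(q-2a)/2}}{(q-a)^{q-a}}>1,
\]
by strict convexity of $z\log z$. Together with Theorem~\ref{T:signed}, this
proves Corollary~\ref{C:conj}.
\end{proof}

\section{Established steps and open questions}

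\begin{enumerate}
\item \textbf{Tails and absolute moments.} These are determined for every
dimension and every homogeneous spectral measure with $0<a<1$ and $\alpha+a<2$.
The solution is the limit of classical solutions. We make no claim about
uniqueness for a mild formulation.
\item \textbf{The range of levels.} We expect Theorem~\ref{T:tail} to hold
whenever $y\to\infty$ and $y/t\to\infty$, but we have not proved this. The
logarithm enters through Proposition~\ref{P:gauss} and the initial datum in
Lemma~\ref{L:cone}.
\item \textbf{Signed moments.} Theorem~\ref{T:signed} uses positivity of both
$\Gamma$ and $\mathsf G$. Odd signed moments remain open when $d\ge4$ or when
$\Gamma$ changes sign.
\item \textbf{The constant.} We have $\cA^2\le\mathcal M$. We do not have a closed
form for $\cA$, even for spatial white noise.
\end{enumerate}

\end{document}
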